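\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Classification of generalized Frobenius structures]{Classification of Generalized Frobenius Structures on Hurwitz Spaces and of Their Landau--Ginzburg Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a horizontal differential on a Hurwitz space defines a generalized Frobenius manifold if and only if its periods vary in a fixed Lagrangian subspace. We list all such differentials and give a Lax representation for every Legendre flow. We then remove horizontality. Differentials with meromorphic variation and arbitrary poles, for which the superpotential solves the open WDVV equations, are classified by self-dual lattices and Legendre fields. Every self-dual lattice occurs. The results hold in all genera and at all points, semisimple or not. As an application we classify Milanov's polynomial primitive forms.
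\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Frobenius manifold is the geometric object behind a solution of the WDVV equations. It carries an integrable hierarchy of hydrodynamic type, called its principal hierarchy \cite{Dub}. Liu, Qu and Zhang \cite{LQZ1} showed that much of the theory survives when the unity is not flat. The resulting generalized Frobenius manifolds are permuted by the Legendre transformations of \cite{SS,LQZ2}.

On a Hurwitz space the multiplication is canonical, while the metric depends on a differential on the curve. Dubrovin \cite{Dub} found a finite list of suitable differentials. Kokotov and Korotkin \cite{KK} obtained flat metrics from contour integrals of the Bergman bidifferential, and Shramchenko \cite{Shr} deformed its normalization. Further examples are due to Romano \cite{Rom} and Rejeb \cite{Rej}.

Recently Ma \cite[Theorem~1.1]{Ma} proved that each member of a countable family of extended primary differentials defines a generalized Frobenius manifold, and gave Lax equations for its principal hierarchy. He assumes that the critical points and the zeros of the superpotential are simple. He also obtained solutions of the open WDVV equations, extending \cite{Alm,PS}, and treated Shramchenko's deformation.

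These results give sufficient conditions. Our purpose is to find necessary and sufficient ones, with no assumption on the critical points or the zeros. We do this first for horizontal differentials, which form the ambient class of \cite{Ma}, and then without horizontality. The second step also settles a problem of Milanov \cite[\S1.2]{Mil}, who asked for a classification of polynomial primitive forms and carried it out in dimension two.

Several ingredients come from earlier work. The relation between the open WDVV equations and Gauss--Manin systems, including the recovery of the flat connection from a superpotential, is studied by Arsie and Lorenzoni \cite{AL}. Bedell, Feigin, Kaminski, Proserpio and Strachan \cite{BFKPS} count homogeneous Legendre fields and describe the action of Legendre transformations on the primary differential. Lemma~\ref{lem:GM}, Proposition~\ref{prop:Lax} and Theorem~\ref{thm:B}(c) overlap with these two papers. Producing Frobenius structures from lattices by Birkhoff factorization goes back to M.~Saito \cite{MS}; see also \cite{Sab} and the dressing constructions of \cite{vdL,TW}. The main new points are the converse statements and the fact that the factorization is generically solvable for every self-dual lattice.

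\subsection{Main results}

Let $H=H_{g;n_0,\dots,n_m}$ be the Hurwitz space of genus $g$ curves with a function $\lambda$ having poles of orders $n_i$ at marked points $\infty_i$. Its dimension is $N=2g+m+\sum n_i-1$, and we assume $N\ge1$. Fix \emph{any} $u_0\in H$. Let $U$ be a small ball around $u_0$ in the base of the universal deformation, with curves $C_u$; we shrink $U$ when necessary. Let $Z$ be the zero divisor of the fibrewise differential $d\lambda$, which has degree $N$ on each fibre.

The map $X\mapsto X(\lambda)|_Z$ identifies vector fields on $U$ with functions on $Z$. This defines the product $\circ$, the unity $e$ and the Euler field $E$, which correspond to multiplication, $1$ and $\lambda$. We call $u$ \emph{generic} if the critical points $P_a$ are simple and the critical values $u_a$ are distinct.

A \emph{differential} is a fibrewise holomorphic one-form $\phi=d\Phi$ defined near $Z$. It is \emph{nondegenerate} if it has no zeros on $Z$. It then defines the invariant metric
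\begin{equation}\label{eq:eta}
\eta_\phi(X,Y)=\Res_Z\frac{X(\lambda)Y(\lambda)\,\phi^2}{d\lambda}.
\end{equation}
We call $\eta_\phi$ \emph{generalized Frobenius} if its Levi--Civita connection $\nabla$ is flat and $\nabla\circ$ is symmetric. We call $\phi$ a \emph{Landau--Ginzburg (LG) differential} if, in addition, for some primitive $s=\Phi$ and in flat coordinates $t^\alpha$,
\begin{equation}\label{eq:open}
\p_\alpha\p_\beta\lambda=\p_s\left(\frac{\p_\alpha\lambda\,\p_\beta\lambda-c_{\alpha\beta}^\epsilon\,\p_\epsilon\lambda}{\p_s\lambda}\right).
\end{equation}
This is Alcolado's criterion \cite{Alc} for $\lambda(t,s)$ to be the $s$-derivative of a solution of the open WDVV equations.

Write $\delta_X$ for the derivative along $X$ at fixed $\lambda$. Put $\p_\lambda F=dF/d\lambda$ for functions and $\p_\lambda\omega=d(\omega/d\lambda)$ for differentials. As in \cite{Ma}, $\phi$ is \emph{horizontal} if every $\delta_X\phi$ extends meromorphically to the whole curve with poles only on $Z$. No condition on periods is imposed. Since $\delta_X\phi=d(\delta_X\Phi)$ has no residues, it has a class $\sigma(X)$ in the constant symplectic space $H^1(C_u,\C)$.

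\begin{thm}\label{thm:A}
For a nondegenerate horizontal differential $\phi$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\eta_\phi$ is generalized Frobenius;
\item all the classes $\sigma(X)$ lie in a Lagrangian subspace $L$ independent of $u$;
\item $\phi$ is an LG differential.
\end{enumerate}
In this case $L$ is unique and $L\cap H^{1,0}(C_u)=0$. If $0$ is not a critical value at $u_0$, these conditions are also equivalent to each of \textup{(i)} and \textup{(iii)} for the almost-dual structure, obtained by replacing $\lambda$ with $\log\lambda$.
\end{thm}

Fix a Lagrangian $L$ with $L\cap H^{1,0}(C_{u_0})=0$. Let $\mathcal S_L$ be the space of horizontal differentials with all $\sigma(X)$ in $L$. Those equal to some $f(\lambda)d\lambda$ near each critical point are called \emph{trivial}. Let $B_L(P,Q)$ be the Bergman bidifferential normalized so that its class in $P$ lies in $L$. Recall that $\xi$ is a \emph{Legendre field} if $X\circ\nabla_Y\xi=Y\circ\nabla_X\xi$ for all $X,Y$. The flows of the Legendre-extended principal hierarchy have the form $v_T=\xi\circ v_x$ for such fields \cite{LQZ2}.

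\begin{thm}\label{thm:B}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every germ $d\Psi$ of a holomorphic differential along $Z\cap C_{u_0}$ extends to exactly one element of $\mathcal S_L$, namely
\begin{equation}\label{eq:int}
\phi(P)=\frac1{2\pi\mathrm i}\oint_{\p\Delta}B_L(P,Q)\Psi(Q),\qquad P\in\Delta.
\end{equation}
Here $\Delta$ is a union of small discs around the critical points, and $\Psi|_{\p\Delta}$ is carried to nearby curves at fixed $\lambda$.
\item Fix a nondegenerate $\phi\in\mathcal S_L$. The relation $\phi'=\xi(\lambda)\phi$ on $Z$ identifies $\mathcal S_L$, modulo trivial differentials, with the space of all Legendre fields $\xi$. The flow $v_T=\xi\circ v_x$ has the Lax representation
\begin{equation}\label{eq:Lax}
\frac{\p\lambda}{\p T}\,\phi=\{\Phi_\xi,\lambda\}:=d\Phi_\xi\,\p_x\lambda-d\lambda\,\p_x\Phi_\xi ,
\end{equation}
where $\Phi_\xi$ is a suitable primitive of $\phi'$. If $\phi'$ is nondegenerate, then $\eta_{\phi'}$ is the Legendre transform of $\eta_\phi$ by $\xi$.
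\item Modulo trivial differentials, the elements of $\mathcal S_L$ giving a flat unity form a dense open subset of an $N$-dimensional subspace. If $0$ is not a critical value at $u_0$, the same holds for those giving a conformal structure of any prescribed charge $d\in\C$, with Euler field $E$.
\end{enumerate}
\end{thm}

The extended primary differentials of \cite{Ma} lie in $\mathcal S_L$, where $L$ is given by the vanishing of the $A$-periods, or by Shramchenko's condition in the deformed case. Every Lagrangian is of one of these forms in a suitable homology basis. Theorem~\ref{thm:A} therefore shows that no other normalization is possible.

We now remove horizontality. We say that $\phi$ is of \emph{meromorphic type} if, for some $r\ge0$, all the $\p_\lambda^r\delta_X\phi$ extend meromorphically to the universal curve. The poles are not restricted. This class contains every horizontal differential and every meromorphic family of Abelian differentials that is regular along $Z$.

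Let $\D$ be the $N$-dimensional space of Dubrovin's primary differentials, with its constant nondegenerate pairing $\langle\omega,\omega'\rangle=\Res_Z\omega\omega'/d\lambda$. Define $M_X(u)\in\operatorname{End}\D$ by $M_X\omega=X(\lambda)\omega$ on $Z$. On $\D[z,z^{-1}]$ consider the deformed flat connection and the pairing
\[
\tn_X=X+z^{-1}M_X,\qquad K(v,w)=\langle v(-z),w(z)\rangle .
\]
A \emph{lattice} is a free $\C[z^{-1}]$-submodule $\Lambda\subset\D[z,z^{-1}]$ of rank $N$. It is \emph{self-dual} if, for some polynomial $k(z)$ with $k(0)=1$, the form $k^{-1}K$ is a perfect pairing $\Lambda\times\Lambda\to\C[z^{-1}]$. It is \emph{transversal} if $\Lambda\cap z\D[z]=0$. A lattice $\Lambda$ at $u_0$ has a parallel transport $\Lambda_u$ along $\tn$; see Subsection~\ref{sec:transv}.

\begin{thm}\label{thm:C}
Let $N\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every LG differential $\phi$ of meromorphic type determines a transversal self-dual lattice $\Lambda(\phi)$ at $u_0$, given by \eqref{eq:G} below.
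\item Every transversal self-dual lattice equals $\Lambda(\phi)$ for such a $\phi$, which can be chosen with flat unity. Up to terms $f(u,\lambda)d\lambda$, the LG differentials of meromorphic type with this lattice correspond bijectively to the invertible Legendre fields of $\eta_\phi$. For each of them, every Legendre flow has a Lax representation \eqref{eq:Lax}.
\item For every self-dual lattice $\Lambda$, the lattice $\Lambda_u$ is transversal for all $u$ outside a proper analytic subset of $U$.
\end{enumerate}
\end{thm}

The open WDVV condition cannot be dropped here, and neither can $N\ge2$; see Remark~\ref{rem:sharp}. For the application, let $\hat\nu\in\operatorname{End}\D$ multiply each homogeneous primary differential by its degree, and put
\[
\mathsf R=z\p_z+\hat\nu-z^{-1}M_E .
\]

\begin{cor}\label{cor:Mil}
Polynomial primitive forms on open subsets of $U$, identified under analytic continuation, correspond bijectively to pairs $(\Lambda,v)$. Here $\Lambda$ is an $\mathsf R$-stable self-dual lattice at $u_0$ with $k=1$, and $v$ is a nonzero eigenvector of $\mathsf R$ on $\Lambda/z^{-1}\Lambda$. If $\nu$ is the eigenvalue, the charge is $1-2\nu$.
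\end{cor}

\subsection{Organization of the paper}
Section~\ref{sec:GM} rewrites \eqref{eq:open} as a linear equation and derives Lax representations from it. Section~\ref{sec:hor} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:mer} proves Theorem~\ref{thm:C}. Section~\ref{sec:prim} treats polynomial primitive forms.

\section{The Gauss--Manin equation and Legendre flows}\label{sec:GM}

The arguments of this section take place near $Z$ and use no global property of $\phi$.

\subsection{Derivatives at fixed $\lambda$}
Near a critical point at $u_0$ one can write $\lambda=y^{\kappa+1}+a_1y^{\kappa-1}+\dots+a_\kappa$. The coefficients coming from all the critical points are coordinates on $U$, and outside small discs the curves are identified by keeping $\lambda$ fixed. In particular, $\lambda$ is a submersion on the total space near $Z$. A holomorphic function killed by all $\delta_X$ is therefore locally a function of $\lambda$.

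The operators $\delta_X$ commute with $d$ and $\p_\lambda$, and $[\delta_X,\delta_Y]=\delta_{[X,Y]}$. If $F$ is holomorphic, then
\begin{equation}\label{eq:polar}
\delta_XF+X(\lambda)\,\p_\lambda F\quad\text{is holomorphic.}
\end{equation}
Thus $D_e=\delta_e+\p_\lambda$ and $D_E=\delta_E+\lambda\p_\lambda$ preserve holomorphic functions. They act on differentials by $D\,dF=d\,DF$. For nondegenerate $\phi$, the map $X\mapsto\delta_X\Phi$ identifies vector fields with polar parts bounded by $Z$.

We write $F\equiv F'$ if, near each critical point, $F-F'$ is a holomorphic function of $(u,\lambda)$.

At a generic point we use the local coordinates $y_a=\sqrt{2(\lambda-u_a)}$ and write $\p_a=\p/\p u_a$, $\delta_a=\delta_{\p_a}$. Then $\delta_ay_a=-1/y_a$ and $\delta_by_a=0$ for $b\ne a$. Put $\omega(P_a)=(\omega/dy_a)(P_a)$ and $h_a=\phi(P_a)$. Then $\eta_\phi=\sum h_a^2du_a^2$.

\subsection{Linear form of the open WDVV equations}
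For a connection $\nabla$ on $TU$, consider the equation
\begin{equation}\label{eq:GM}
\delta_X\delta_Y\Phi=\delta_{\nabla_XY}\Phi-\p_\lambda\delta_{X\circ Y}\Phi .
\end{equation}
Let $R(X,Y)$ denote its left side minus its right side.

\begin{lem}\label{lem:GM}
Let $\phi$ be nondegenerate.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\eta_\phi$ is generalized Frobenius and $\nabla$ is its Levi--Civita connection, then \eqref{eq:open} is equivalent to \eqref{eq:GM}.
\item There is a unique connection for which $R$ is holomorphic.
\item Suppose that $R$ depends only on $u$. Then $\nabla$ is torsion-free and flat, $\nabla\circ$ is symmetric, and \eqref{eq:GM} holds after adding a function of $u$ to $\Phi$. If also $\nabla\eta_\phi=0$, then $\phi$ is an LG differential.
\end{enumerate}
\end{lem}

\begin{proof}
Use $s=\Phi$ as the fibre coordinate, so that $\delta_X=X-X(\lambda)\lambda_s^{-1}\p_s$. Direct differentiation gives
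\[
\lambda_sR(X,Y)=(\nabla_XY)(\lambda)-XY(\lambda)+\p_s\frac{X(\lambda)Y(\lambda)-(X\circ Y)(\lambda)}{\lambda_s}.
\]
This proves (a). The fraction is holomorphic by the definition of $\circ$. Hence exactly one vector field $\nabla_XY$ makes the right side vanish on $Z$. It obeys the Leibniz rule, which proves (b).

For (c), antisymmetrizing $R$ shows that $\delta_{\nabla_XY-\nabla_YX-[X,Y]}\Phi$ is holomorphic. So the torsion vanishes. The form $\omega(Y)=\delta_Y\phi$ satisfies $(\nabla_X\omega)(Y)=-\p_\lambda\omega(X\circ Y)$. Differentiate along $W$ and antisymmetrize in $W,X$. The terms $\p_\lambda^2\omega(W\circ X\circ Y)$ cancel, leaving
\[
\omega\bigl(\operatorname{Rm}(W,X)Y\bigr)=\p_\lambda\,\omega\bigl((\nabla_W\circ)(X,Y)-(\nabla_X\circ)(W,Y)\bigr),
\]
where $\operatorname{Rm}$ is the curvature. At a generic point, $\omega(A)$ has at most a double pole at $P_a$. If $A(u_a)\ne0$, then $\omega(A)$ has a pole of order exactly two and $\p_\lambda\omega(A)$ has one of order exactly four. Both arguments of $\omega$ therefore vanish at generic points, hence everywhere.

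In flat coordinates,
\[
\p_\epsilon R_{\alpha\beta}=\delta_\epsilon\delta_\alpha\delta_\beta\Phi+(\p_\epsilon c^\mu_{\alpha\beta})\,\p_\lambda\delta_\mu\Phi-\p_\lambda^2\delta_{\p_\alpha\circ\p_\beta\circ\p_\epsilon}\Phi
\]
is totally symmetric. So $R$ is the Hessian of a function $f(u)$, and $\Phi-f$ satisfies \eqref{eq:GM}. The last assertion follows from (a).
\end{proof}

\subsection{Lax representations}

\begin{prop}\label{prop:Lax}
Let $\phi$ be an LG differential, with $\Phi$ satisfying \eqref{eq:GM}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every Legendre field $\xi$ there is a function $\Phi_\xi$, holomorphic near $Z$ and unique up to functions of $\lambda$, such that
\begin{equation}\label{eq:Phixi}
\delta_X\Phi_\xi=\delta_{X\circ\xi}\Phi\quad\text{for all }X.
\end{equation}
One has $d\Phi_\xi=\xi(\lambda)\phi$ on $Z$, and $D_e\Phi_\xi$ is a choice of $\Phi_{\nabla_e\xi}$. The flow $v_T=\xi\circ v_x$ is equivalent to \eqref{eq:Lax}.
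\item If $F$ is holomorphic and $\delta_XF\equiv\delta_{X\circ\xi}\Phi$ for all $X$, then $\xi$ is a Legendre field and $F\equiv\Phi_\xi$.
\item If $\xi$ is an invertible Legendre field, then $d\Phi_\xi$ is an LG differential. Its metric is $\eta_\phi(\xi\circ X,\xi\circ Y)$ and its connection is $\xi^{-1}\circ\nabla_X(\xi\circ Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
For any $\xi$, define a one-form $\theta$ along the level sets of $\lambda$ by $\theta(\delta_X)=\delta_{X\circ\xi}\Phi$. We first check that $\theta$ is holomorphic across $Z$. A holomorphic vector field tangent to the level sets has the form $X+a\p_s$, where $X=X^\alpha(t,s)\p_\alpha$ and $X(\lambda)=-a\lambda_s$. The value of $\theta$ on it is $-(X\circ\xi)(\lambda)/\lambda_s$. This is holomorphic because $(X\circ\xi)(\lambda)=X(\lambda)\xi(\lambda)=0$ on $Z$.

By \eqref{eq:GM} and the symmetry of $\nabla\circ$,
\[
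d\theta(\delta_X,\delta_Y)=\delta_W\Phi,\qquad W=Y\circ\nabla_X\xi-X\circ\nabla_Y\xi .
\]
If $\xi$ is Legendre, then $\theta$ is closed. The level sets are smooth, so the Poincar\'e lemma with parameter $\lambda$ gives $\Phi_\xi$. Comparing polar parts in \eqref{eq:Phixi} for $X=e$ gives $d\Phi_\xi=\xi(\lambda)\phi$ on $Z$. Next,
\[
\delta_XD_e\Phi_\xi=\delta_X\delta_\xi\Phi+\p_\lambda\delta_{X\circ\xi}\Phi=\delta_{\nabla_X\xi}\Phi=\delta_{X\circ\nabla_e\xi}\Phi .
\]
The two sides of \eqref{eq:Lax} equal $-(\delta_{v_T}\Phi)\,d\lambda$ and $-(\delta_{v_x}\Phi_\xi)\,d\lambda$. They agree exactly when $v_T=\xi\circ v_x$. This proves (a).

In (b) we get $\delta_W\Phi\equiv0$, so $W=0$. The functions $\delta_X(F-\Phi_\xi)$ then form a closed one-form on $U$ depending holomorphically on $\lambda$. Integrating it gives $F\equiv\Phi_\xi$.

For (c), substitute $Y\circ\xi$ for $Y$ in \eqref{eq:GM}. The result is \eqref{eq:GM} for $\Phi_\xi$ and the stated connection, which preserves the stated metric. Now apply Lemma~\ref{lem:GM}(c).
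\end{proof}

If $0$ is not a critical value, this section applies equally to $\log\lambda$. The operators $\delta_X$ are unchanged, $\p_\lambda$ becomes $\lambda\p_\lambda$, and $D_e$ becomes $D_E$. The product becomes $X*Y=E^{-1}\circ X\circ Y$, and the metric becomes the intersection form.

\section{Horizontal differentials and Lagrangian subspaces}\label{sec:hor}

For residue-free differentials on $C_u$ with poles only on $Z$, put $\Omega(\omega,\omega')=\Res_Z(\int\omega)\,\omega'$. By Riemann's bilinear relation, $\Omega$ is a nonzero multiple of the intersection pairing of their cohomology classes.

\subsection{Sufficiency of the period condition}
Assume (ii) of Theorem~\ref{thm:A}. For $\omega\in H^{1,0}(C_u)$, \eqref{eq:polar} gives
\[
\Omega(\sigma(X),\omega)=-\Res_Z\frac{X(\lambda)\,\phi\,\omega}{d\lambda}.
\]
If this vanishes for all $X$, then $\omega$ vanishes on $Z$. Since $N>2g-2$, this forces $\omega=0$. Consequently $L\cap H^{1,0}(C_u)=0$. Moreover, the classes $\sigma(X)$ span at least $g$ dimensions, so they span $L$, and $L$ is unique.

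Take the connection of Lemma~\ref{lem:GM}(b). The differential
\[
dR(X,Y)=\delta_X\delta_Y\phi-\delta_{\nabla_XY}\phi+d\left(\frac{\delta_{X\circ Y}\phi}{d\lambda}\right)
\]
is defined on all of $C_u$. It is holomorphic on $Z$ by construction, and each term is holomorphic elsewhere, including at the points $\infty_i$. Its class $X\sigma(Y)-\sigma(\nabla_XY)$ lies in $L$. Hence $dR=0$, and by Lemma~\ref{lem:GM}(c) we may assume \eqref{eq:GM}.

Now $\eta_\phi(X,Y)=\Res_Z\delta_X\Phi\,\delta_Y\Phi\,d\lambda$. Differentiating under the contour integral gives
\[
(\nabla_W\eta_\phi)(X,Y)=-\Omega\bigl(\sigma(Y),\sigma(W\circ X)\bigr)-\Omega\bigl(\sigma(X),\sigma(W\circ Y)\bigr)=0 .
\]
Thus (ii) implies (iii). By definition, (iii) implies (i).

\subsection{Necessity of the period condition}
Assume (i). There is nothing to prove for $g=0$. For $g\ge1$ the degree of $\lambda$ is at least two, so
\begin{equation}\label{eq:count}
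N-2>2g-2 .
\end{equation}
Work on a ball of generic points, and let $\gamma_{ab}=\p_ah_b/h_a$ for $a\ne b$ be the rotation coefficients. On a generalized Frobenius manifold the form $\eta(e,\cdot)=\sum h_a^2du_a$ is closed \cite[\S2.1]{LQZ2}. Together with the Lam\'e equations for a flat diagonal metric, this gives
\begin{equation}\label{eq:DE}
\gamma_{ab}=\gamma_{ba},\qquad \p_b\gamma_{ac}=\gamma_{ab}\gamma_{bc}\quad(a,b,c\text{ distinct}).
\end{equation}

Put $B_a=\delta_a\phi/h_a$. Its only pole is at $P_a$, with principal part $y_a^{-2}dy_a$, and $B_a(P_b)=\gamma_{ab}$. Hence $\Omega(B_a,B_b)=\gamma_{ab}-\gamma_{ba}=0$. So the classes $[B_a]$ span an isotropic subspace $L_u$.

For holomorphic $\omega$ we have $\Omega(B_a,\omega)=-\omega(P_a)$. By \eqref{eq:count}, any $N-1$ of the classes $[B_a]$ span at least $g$ dimensions. Thus $L_u$ is Lagrangian, and for each $b$ it is spanned by the $[B_a]$ with $a\ne b$.

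For $a\ne b$ consider $\delta_bB_a-\gamma_{ab}B_b$. It is holomorphic at $P_a$, since $\delta_by_a=0$. Its principal parts at $P_b$ cancel, so it is holomorphic on $C_u$. Its value at $P_c$, for $c\neq a,b$, is $\p_b\gamma_{ac}-\gamma_{ab}\gamma_{bc}=0$. It therefore has at least $N-2$ zeros, and vanishes by \eqref{eq:count}. We conclude that
\[
\p_b[B_a]=\gamma_{ab}[B_b]\in L_u\qquad(a\ne b).
\]
So $L_u$ is constant in each direction $\p_b$. By analytic continuation, $\sigma$ takes values in this constant subspace on all of $U$. This is (ii).

Both subsections apply to $\log\lambda$. Indeed, if $\omega$ has poles only on $Z$, then $d(\lambda\omega/d\lambda)$ is exact and has poles only on $Z$. Condition (ii) does not change. This completes the proof of Theorem~\ref{thm:A}.\qed

\begin{rem}
Let $g=1$, let $\omega$ be the normalized holomorphic differential, and let $\tau$ be its $B$-period. Every $\phi=f(\tau)\omega$ with $f\ne0$ is horizontal and has symmetric rotation coefficients. By Theorem~\ref{thm:A}, $\eta_\phi$ is flat exactly when the periods $(f,\tau f)$ move on a line, that is, when $f=1/(a+b\tau)$.
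\end{rem}

\subsection{Integral representation and principal hierarchies}
We now prove Theorem~\ref{thm:B}.

(a) Let $\phi^-$ be the integral \eqref{eq:int} for $P$ outside $\Delta$. It is holomorphic there, and its periods are those of a class in $L$. Along $\p\Delta$ we have $\phi-\phi^-=d\Psi$ and $\delta_Xd\Psi=0$. Hence $\delta_X\phi^-$ continues $\delta_X\phi$ to the whole curve, and $\phi\in\mathcal S_L$. At $u_0$, Cauchy's formula gives $\phi=d\Psi$.

For uniqueness, suppose that $\phi\in\mathcal S_L$ vanishes at $u_0$. Integrate the closed form $X\mapsto\delta_X\phi$ from $u_0$ to $u$ at fixed $\lambda$. This extends $\phi$ holomorphically to the exterior of $\Delta$, with class in $L$. Thus $\phi\in L\cap H^{1,0}(C_u)=0$.

(b) Let $\phi'\in\mathcal S_L$, and define $\xi$ by $\phi'=\xi(\lambda)\phi$ on $Z$. By \eqref{eq:polar}, $\delta_X\phi'-\delta_{X\circ\xi}\phi$ is holomorphic. Its class lies in $L$, so it vanishes. By Proposition~\ref{prop:Lax}(b), $\xi$ is a Legendre field. If $\xi=0$, then $\phi'/d\lambda$ is holomorphic and killed by all $\delta_X$, so $\phi'$ is trivial.

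Conversely, for every Legendre field $\xi$, \eqref{eq:Phixi} shows that $d\Phi_\xi\in\mathcal S_L$. The remaining assertions follow from Proposition~\ref{prop:Lax}(a) and (c).

(c) By Proposition~\ref{prop:Lax}(c), the unity of $\eta_{\phi'}$ is flat exactly when $\nabla\xi=0$. This defines an $N$-dimensional space, in which $\xi(u_0)$ is arbitrary.

For the conformal case, note that $D_Ey_a=y_a/2$, so $(D_E\phi')(P_a)=(E+\frac12)\phi'(P_a)$. Put $\nu=(1-d)/2$. Then $\mathcal L_E\eta_{\phi'}=(2-d)\eta_{\phi'}$ holds exactly when $D_E\phi'=\nu\phi'$ on $Z$.

Apply (b) and Proposition~\ref{prop:Lax} to the almost-dual structure, with connection $\widehat\nabla$. They identify $\phi'$ with a Legendre field $\hat\xi$ of that structure, and $D_E\phi'$ with $\widehat\nabla_E\hat\xi$. Since $\widehat\nabla_X\hat\xi=X*\widehat\nabla_E\hat\xi$, the condition becomes
\[
\widehat\nabla_X\hat\xi=\nu\,X*\hat\xi .
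\]
Every solution of this system is a Legendre field. The connection $\widehat\nabla-\nu*$ is flat, so there are $N$ independent solutions, with arbitrary value at $u_0$.\qed

\section{Differentials of meromorphic type and self-dual lattices}\label{sec:mer}

In this section we expand a differential of meromorphic type in iterated integrals of primary differentials. We then read off its lattice from the expansion.

\subsection{Iterated integrals of primary differentials}
We use the following properties of $\D$ from \cite[Lecture~5]{Dub}; see also \cite{Rom,Ma}. Each $\omega\in\D$ is horizontal, $\delta_X\omega$ has zero $A$-periods, and $D_e\omega=0$. The operator $D_E$ acts on $\D$ as $\hat\nu$. The pairing $\langle\ ,\ \rangle$ is constant and nondegenerate, so $\D$ maps isomorphically onto the space of differentials restricted to $Z\cap C_u$.

By Theorem~\ref{thm:B} and Proposition~\ref{prop:Lax}, $\D$ is the space of flat vector fields for any of its nondegenerate elements. Thus $\tn$ is flat. It preserves $K$ because each $M_X$ is self-adjoint.

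The differentials $\p_\lambda\omega=-\delta_e\omega$ are single-valued, with zero $A$-periods and poles only on $Z$. Comparing principal parts gives $\delta_X\omega=-\p_\lambda(M_X\omega)$.

Put $J_{-1}(\omega)=-\omega/d\lambda$. We extend this to a sequence $J_j(\omega)$, $j\in\mathbb Z$, of functions near $Z$, linear in $\omega$, such that
\[
-\p_\lambda J_j(\omega)=J_{j-1}(\omega),\qquad \delta_XJ_j(\omega)=J_{j-1}(M_X\omega).
\]
For $j<0$ there is no choice. For $j\ge0$, choose inductively a holomorphic primitive of $-J_{j-1}(\omega)\,d\lambda$. The defect in the second relation is a one-form on $U$, which is closed because $\tn$ is flat. We remove it by adding a function of $u$.

For a section $v=\sum z^jv_j$ of $\OO_U\otimes\D[z,z^{-1}]$, set $J(v)=\sum J_j(v_j)$. Then
\begin{equation}\label{eq:J}
-\p_\lambda J(v)=J(z^{-1}v),\qquad \delta_XJ(v)=J(\tn_Xv).
\end{equation}
If $v$ involves only powers $z^j$ with $j\le-2$, then $J(v)$ is a meromorphic function on $C_u$.

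At a generic point, let $[F]_a$ be the odd part of the Laurent expansion of $F$ in $y_a$, and let $[F]=([F]_a)_a$. The operator $\p_\lambda$ is invertible on odd Laurent series. With $z=-\p_\lambda^{-1}$, these series form the free module $\OO_U((z))\,y_a$. On the coefficient of $y_a$,
\begin{equation}\label{eq:formal}
\delta_X\ \text{acts as}\ X+z^{-1}X(u_a),\qquad D_E\ \text{acts as}\ E+z\p_z+\tfrac12 .
\end{equation}
We have $[J(\omega)]_a=(\omega(P_a)+O(z))\,y_a$. Hence $v\mapsto[J(v)]$ extends to an isomorphism
\[
\OO_U\otimes\D((z))\ \cong\ \bigoplus_a\OO_U((z))\,y_a .
\]
It takes $\mathsf E:=E+z\p_z+\hat\nu$ to $D_E$. In particular, $J(v)\equiv0$ implies $v=0$. In the same way, for nondegenerate $\phi$, the map $X\mapsto[\delta_X\Phi]$ extends to an isomorphism from $TU((z))$ onto the same module.

\subsection{Three consequences of monodromy}

\begin{lem}\label{lem:mono}
Let $u$ be generic. If $F$ is meromorphic on $C_u$ and $[F]_a=0$ for one $a$, then $[F]=0$. Consequently, for nonzero $v\in\D[z,z^{-1}]$, every component $[J(v)]_a$ is nonzero.
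\end{lem}

\begin{proof}
The monodromy group of $\lambda$ is transitive and generated by transpositions, so it is the full symmetric group. By assumption two branches of $F$ coincide. Hence all its branches coincide, and $F$ is a rational function of $\lambda$. For the second assertion, take $F=J(z^{-r}v)$ with $r$ large.
\end{proof}

\begin{lem}\label{lem:scalar}
If $A\in\OO_U\otimes\operatorname{End}\D[z]$ commutes with $\tn$, then $A$ is a scalar polynomial in $z$ with constant coefficients.
\end{lem}

\begin{proof}
Work near a generic point, in the basis $y_a$. By \eqref{eq:formal},
\[
dA_{ab}+z^{-1}(du_a-du_b)A_{ab}=0.
\]
For $a\ne b$, the term of lowest order in $z$ shows that $A_{ab}=0$. The diagonal entries are constant series $f_a(z)$.

The commutators $(\operatorname{ad}\mathsf E)^jA=\operatorname{diag}((z\p_z)^jf_a)$ also commute with $\tn$. As elements of $\OO_U\otimes\operatorname{End}\D[z]$ they have degree at most $\deg A$. Each is determined by its value at one point, so they span a finite-dimensional space. Thus every $f_a$ is killed by a nonzero polynomial in $z\p_z$, and is a polynomial in $z$.

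For $v\in\D$, the vector $(A-f_1)v$ is now polynomial and has zero first component. It vanishes by Lemma~\ref{lem:mono}.
\end{proof}

\begin{lem}\label{lem:poles}
Let $N\ge2$, and let $\phi$ be an LG differential of meromorphic type. For large $r$, every $\p_\lambda^r\delta_X\phi$ is the differential of a meromorphic function on the curve and has poles only on $Z$.
\end{lem}

\begin{proof}
Choose $r$ so that all $\omega_X=\p_\lambda^r\delta_X\phi$ are meromorphic. The operator $\p_\lambda$ produces exact differentials and lowers the order of a pole at $\infty_i$. It therefore suffices to exclude poles away from $Z$ and the $\infty_i$.

Suppose there is such a polar component. It contains no fibre, so near a suitable generic point it is a graph $\lambda=c(u)$ on an unramified sheet. With $z^{-1}=-\p_\lambda$, write the principal part of $\omega_Y$ as $\rho(Y)\,\frac{d\lambda}{\lambda-c}$. Here $\rho\colon TU\to\OO_U[z^{-1}]$ is linear and nonzero. Equation \eqref{eq:GM} gives
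\[
\bigl(X+z^{-1}X(c)\bigr)\rho(Y)=\rho(\nabla_XY)+z^{-1}\rho(X\circ Y).
\]
Let $\psi_a(Y)$ be the coefficient of $y_a$ in $[\delta_Y\Phi]_a$. It satisfies the same equation with $u_a$ in place of $c$.

Write $\rho=\sum\rho_a\psi_a$ with $\rho_a\in\OO_U((z))$. Then $d\rho_a+z^{-1}(dc-du_a)\rho_a=0$. So $\rho_a=0$ unless $dc=du_a$, in which case $\rho_a$ is constant. Thus $\rho$ is a nonzero multiple of a single $\psi_a$.

Since $N\ge2$, there is a nonzero $\sum z^{-j}Y_j\in T_uU[z^{-1}]$ in the kernel of $\rho$. The function
\[
F=\sum_j(-\p_\lambda)^j\bigl(\omega_{Y_j}/d\lambda\bigr)
\]
is meromorphic on $C_u$. It has $[F]_a=0$ but $[F]\ne0$. This contradicts Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Generic transversality}\label{sec:transv}
Every lattice satisfies $q\,\D[z^{-1}]\subset\Lambda\subset z^r\D[z^{-1}]$ for some $r\geq0$ and some nonzero $q\in\C[z^{-1}]$. The connection $\tn$ preserves the two outer modules and commutes with $z^{-1}$. Parallel transport in their finite-dimensional quotient defines the lattices $\Lambda_u$.

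Equivalently, let $S(u,z)$ be the fundamental solution of $\tn$ with $S(u_0,z)=1$. It is entire in $z^{-1}$, and $\Lambda_u$ and $S\Lambda$ generate the same module over the entire functions of $z^{-1}$. Since $S$ preserves $K$ and perfectness can be checked locally in $z^{-1}$, self-duality is preserved, with the same $k$.

\begin{lem}\label{lem:transv}
Let $\Lambda$ be self-dual.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda_u$ is transversal outside a proper analytic subset of $U$.
\item Where $\Lambda_u$ is transversal, $V_u=\Lambda_u\cap\D[z]$ freely generates $\Lambda_u$, and evaluation at $z=0$ is an isomorphism $V_u\to\D$. Its inverse $\Gamma$ depends holomorphically on $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The space $\Lambda_u\cap z\D[z]$ is the kernel of the holomorphic map of vector bundles
\[
\bigoplus_{j=1}^rz^j\D\longrightarrow z^r\D[z^{-1}]/\Lambda_u .
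\]
Outside a proper analytic subset it has minimal dimension and forms a holomorphic bundle. Let $v=zv_1+z^2v_2+\cdots$ be a local section of this bundle over generic points.

The section $\tn_Xv=M_Xv_1+O(z)$ lies in $\Lambda_u$. So $k^{-1}K(\tn_Xv,v)$ belongs both to $\C[z^{-1}]$ and to $z\C[[z]]$, and it vanishes. Its coefficient of $z$ is
\[
\langle M_Xv_1,v_1\rangle=\sum_aX(u_a)\,v_1(P_a)^2 .
\]
As $X$ is arbitrary, $v_1=0$. Then $z^{-1}v$ is again a section of the same bundle. Repeating the argument gives $v=0$.

(b) Let $\mathsf g(z)$ be the matrix of a basis of $\Lambda_u$. Self-duality shows that $\det\mathsf g(z)\det\mathsf g(-z)$ is a nonzero constant times $k^N$. So $\det\mathsf g$ has order zero at $z=0$.

Glue $\Lambda_u$ over $z\ne0$ to the standard lattice at $z=0$. This gives a vector bundle of degree zero on $\mathbb P^1$. Its space of sections is $V_u$, and those vanishing at $z=0$ form $\Lambda_u\cap z\D[z]=0$. By the Birkhoff--Grothendieck theorem the bundle is trivial, which gives the first two claims. Finally, $V_u$ is the kernel of a holomorphic map of constant rank.
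\end{proof}

This proves Theorem~\ref{thm:C}(c).

\subsection{From differentials to lattices}
We prove Theorem~\ref{thm:C}(a). Let $\phi$ be an LG differential of meromorphic type, and take $r$ as in Lemma~\ref{lem:poles}.

Put $F_0=\delta_X\Phi$. If $F_j\,d\lambda$ is holomorphic, there is a unique $v_j\in\OO_U\otimes\D$ for which $F_j-J(z^{-1}v_j)$ is holomorphic. Define
\[
F_{j+1}=-\p_\lambda\bigl(F_j-J(z^{-1}v_j)\bigr),\qquad G(X)=\sum_{j=0}^rz^jv_j .
\]
Then $(-\p_\lambda)^r\bigl(\delta_X\Phi-J(z^{-1}G(X))\bigr)=F_r-J(z^{-1}v_r)$ is holomorphic near $Z$. Its differential is
\[
(-\p_\lambda)^r\delta_X\phi-\sum_{j=0}^r(-\p_\lambda)^{r+1-j}v_j .
\]
Each term extends to $C_u$, with zero $A$-periods and no poles outside $Z$. The sum is therefore a holomorphic differential with zero $A$-periods, and it vanishes. So $\delta_X\Phi-J(z^{-1}G(X))$ is locally a polynomial in $\lambda$. We obtain the first of the following formulas, and take the second as a definition:
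\begin{equation}\label{eq:G}
\delta_X\Phi\equiv J\bigl(z^{-1}G(X)\bigr),\qquad \Lambda(\phi)=\C[z^{-1}]\cdot G(T_{u_0}U).
\end{equation}
The first formula determines $G$ uniquely, and $G$ is $\OO_U$-linear.

By \eqref{eq:polar}, the constant term $G_0(X)$ equals $X(\lambda)\phi$ on $Z$. So $G_0$ is an isometry from $(TU,\eta_\phi)$ onto $\OO_U\otimes\D$. In particular $\Lambda(\phi)$ is a transversal lattice. Equations \eqref{eq:GM} and \eqref{eq:J} give
\begin{equation}\label{eq:inter}
\tn_XG(Y)=G(\nabla_XY)+z^{-1}G(X\circ Y).
\end{equation}

Define $G^\dagger$ by $K(G(X),v)=\eta_\phi(X,G^\dagger v)$. The connections $\tn$ and $\nabla+z^{-1}\circ$ each preserve the corresponding pairing between $-z$ and $z$. By \eqref{eq:inter}, $G^\dagger$ intertwines them in the opposite direction to $G$. Hence $GG^\dagger$ commutes with $\tn$, and its constant term is $1$. Lemma~\ref{lem:scalar} gives $GG^\dagger=k(z)$ with $k(0)=1$. Therefore
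\[
K(G(X),G(Y))=k(z)\,\eta_\phi(X,Y),
\]
and $\Lambda(\phi)$ is self-dual.

The fundamental solution of $\nabla+z^{-1}\circ$ is also entire in $z^{-1}$. So \eqref{eq:inter} shows that the parallel transport of $\Lambda(\phi)$ is $\C[z^{-1}]\cdot G(T_uU)$.

\subsection{From lattices to differentials}
We prove Theorem~\ref{thm:C}(b). Let $\Lambda$ be self-dual and transversal at $u_0$. For $\zeta\in\OO_U\otimes\D$, the section $\tn_X\Gamma(\zeta)-z^{-1}\Gamma(M_X\zeta)$ lies in $V_u$. Hence
\begin{equation}\label{eq:Gamma}
\tn_X\Gamma(\zeta)=\Gamma(\nabla'_X\zeta)+z^{-1}\Gamma(M_X\zeta)
\end{equation}
for a connection $\nabla'$ on $\OO_U\otimes\D$. It is flat because $\tn$ is flat.

The expression $k^{-1}K(\Gamma\zeta,\Gamma\zeta')$ lies in both $\C[z^{-1}]$ and $\C[[z]]$. Therefore
\begin{equation}\label{eq:KGamma}
K(\Gamma\zeta,\Gamma\zeta')=k(z)\langle\zeta,\zeta'\rangle ,
\end{equation}
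and $\nabla'$ preserves $\langle\ ,\ \rangle$.

Choose a $\nabla'$-flat section $\zeta$ that is nondegenerate at $u_0$, and put $\Phi=J(\Gamma\zeta)$. This function is holomorphic, and $\phi=d\Phi$ equals $\zeta$ on $Z$. By \eqref{eq:J} and \eqref{eq:Gamma},
\[
\delta_X\Phi=J\bigl(z^{-1}\Gamma(M_X\zeta)\bigr).
\]
So $\phi$ is of meromorphic type.

Pull back $\nabla'$ by the isometry $X\mapsto M_X\zeta$. The resulting connection $\nabla$ preserves $\eta_\phi$ and $e$, and \eqref{eq:Gamma} becomes \eqref{eq:GM}. By Lemma~\ref{lem:GM}(c), $\phi$ is an LG differential with flat unity. By construction $\Lambda(\phi)=\Lambda$.

If $\xi$ is an invertible Legendre field, Proposition~\ref{prop:Lax} shows that $d\Phi_\xi$ is an LG differential of meromorphic type with the same lattice.

Conversely, let $\phi'$ be any such differential, with map $G'$, and write $\phi'=\xi(\lambda)\phi$ on $Z$. Both $G'(X)$ and $G(X\circ\xi)$ lie in $V_u$, and they have the same constant term. So they are equal, and $\delta_X\Phi'\equiv\delta_{X\circ\xi}\Phi$. By Proposition~\ref{prop:Lax}(b), $\xi$ is a Legendre field and $\Phi'\equiv\Phi_\xi$. Terms $f(u,\lambda)d\lambda$ vanish on $Z$, so they do not change $\xi$. The Lax representations come from Proposition~\ref{prop:Lax}(a). This completes the proof of Theorem~\ref{thm:C}.\qed

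\begin{rem}\label{rem:sharp}
Near a generic point, every nondegenerate diagonal metric equals $\eta_\phi$ for some $\phi\in\OO_U\otimes\D$, and such a $\phi$ is of meromorphic type. Thus, in contrast with Theorem~\ref{thm:A}, the generalized Frobenius condition alone admits every semisimple generalized Frobenius manifold of dimension $N$.

For $N=1$ and $\lambda=y^2+u$, every $\Phi(y)$ with $\Phi'(0)\neq0$ satisfies \eqref{eq:GM}. For $\Phi=y/(1-y)$, no expansion \eqref{eq:G} with polynomial $G$ exists.
\end{rem}

\section{Polynomial primitive forms}\label{sec:prim}

We finally apply the lattice description to Milanov's problem.

\subsection{Classification}
Over the generic locus, Milanov considers the twisted de Rham module
\[
\mathcal H=\Omega^1[z]/(zd+d\lambda)\OO[z]
\]
of the affine curves, and calls a primitive form \emph{polynomial} if it lies in $\mathcal H$. He proves \cite[\S2.3]{Mil} that $\mathcal H$ is free of rank $N$ over $\OO[z]$, with a basis that is orthonormal for the normalized higher residue pairing. He also proves that Dubrovin's primary differentials are polynomial primitive forms.

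The period map of a primary differential preserves the pairings, so its determinant is a unit. It therefore identifies $\mathcal H$ with $\OO_U\otimes\D[z]$. The Gauss--Manin connection, the pairing and the grading become $\tn$, $K$ and $\mathsf E$.

In these terms, a polynomial primitive form is a section $\omega$ of $\OO_U\otimes\D[z]$ such that $G(X)=z\tn_X\omega$ has the following properties:
\begin{enumerate}[label=(P\arabic*)]
\item $G|_{z=0}$ is invertible, and $K(G(X),G(Y))$ is independent of $z$;
\item $z\tn_XG(Y)\in G(TU)+zG(TU)$;
\item $G(e)=\omega$, and $\mathsf E\omega=\nu\omega$ for a constant $\nu$.
\end{enumerate}
The associated LG differential is $dJ(\omega)$. Note that $\mathsf R=\mathsf E-\tn_E$ commutes with $\tn$, because $[\mathsf E,\tn_X]=\tn_{[E,X]}$.

\begin{proof}[Proof of Corollary~\ref{cor:Mil}]
Given $\omega$, put $\Lambda_u=\C[z^{-1}]\cdot G(T_uU)$. By (P1), this lattice is transversal and self-dual with $k=1$. By (P2), it is parallel. By (P3),
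\[
\mathsf EG(X)=(\nu+1)G(X)+G([E,X]),
\]
so it is $\mathsf R$-stable. Since $\tn_X\omega\in z^{-1}\Lambda_u$, the class of $\omega$ in $\Lambda_u/z^{-1}\Lambda_u$ is parallel. It is an eigenvector of $\mathsf R$ with eigenvalue $\nu$. Transporting to $u_0$ gives the pair $(\Lambda,v)$. The pair determines $\omega$, as the unique lift of this class to $V_u$.

Conversely, start from a pair $(\Lambda,v)$ and transport it over $U$. Stability and the eigenvalue equation are preserved. On the dense open set given by Lemma~\ref{lem:transv}, lift $v$ to $\omega=\Gamma(\zeta)\in V_u$. Then $\nabla'\zeta=0$, and $G(X)=\Gamma(M_X\zeta)$ by \eqref{eq:Gamma}. Moreover,
\[
\mathsf E\omega-\nu\omega\in z^{-1}\Lambda_u\cap\D[z]=0 .
\]
By \eqref{eq:Gamma} and \eqref{eq:KGamma}, (P1)--(P3) hold wherever $\zeta$ is nondegenerate.

It remains to show that $\zeta$ is nondegenerate on a dense open set. Suppose that $\zeta(P_a)$ vanishes identically on a ball of generic points. Then $G(\p_a)=0$, so $\delta_aJ(\omega)=0$. By \eqref{eq:formal}, the coefficient of $y_a$ in $[J(\omega)]_a$ is killed by $\p_a+z^{-1}$, and hence is zero. Lemma~\ref{lem:mono} gives $\omega=0$, a contradiction.

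Finally, $D_E\,dJ(\omega)=\nu\,dJ(\omega)$ on $Z$. The charge is therefore $1-2\nu$, as in the proof of Theorem~\ref{thm:B}(c).
\end{proof}

\subsection{Polynomial superpotentials}
Let $\lambda=y^n+a_1y^{n-2}+\dots+a_{n-1}$, so that $N=n-1$, and take $u_0$ to be the point $\lambda=y^n$. There $M_E=0$. The space $\D$ has a basis $\omega_1,\dots,\omega_N$ with $\hat\nu\omega_j=\frac jn\omega_j$, and $\langle\omega_i,\omega_j\rangle\ne0$ exactly when $i+j=n$.

The monomials $z^\ell\omega_j$ have distinct $\mathsf R$-eigenvalues, so every stable lattice is spanned by monomials. The lattices of Corollary~\ref{cor:Mil} are therefore
\[
\Lambda=\bigoplus_{j=1}^N z^{\ell_j}\,\C[z^{-1}]\,\omega_j,\qquad \ell_j\in\mathbb Z,\quad \ell_j+\ell_{n-j}=0 .
\]
Up to scale, there are exactly $N$ polynomial primitive forms for each element of $\mathbb Z^{\lfloor N/2\rfloor}$. Their charges are $1-2\ell_j-2j/n$, for $j=1,\dots,N$.

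Dubrovin's primary differentials are the case $\ell=0$. For $n=3$, $(\ell_1,\ell_2)=(1,-1)$ and $j=2$, one obtains the differential $dy/a_1$. It is not horizontal, and its metric is Dubrovin's inversion of the $A_2$ structure.

\end{document}
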